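# Membership problems in the Houghton groups: polynomial time and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodart and Dong proved that Subgroup and Submonoid Membership are decidable in the lampshuffler group $H_2=\operatorname{FSym}(\mathbb Z)\rtimes\mathbb Z$, the second Houghton group. We prove that Subgroup Membership is decidable in polynomial time in every Houghton group $H_n$, and that Submonoid Membership in $H_2$ is NP-complete. We also prove that Submonoid Membership is undecidable in $H_n$ for $n\ge3$, and that Rational Subset Membership is undecidable already in $H_2$.

## 1. Introduction

Let $X_n=\{1,\dots,n\}\times\mathbb N$, a union of $n$ rays. The *Houghton group* $H_n$ consists of the permutations $g$ of $X_n$ for which there is a vector $t(g)\in\mathbb Z^n$ with $g(i,z)=(i,z+t_i(g))$ for all large $z$. The map $t$ is a homomorphism. Its kernel is the group $\operatorname{FSym}(X_n)$ of *finitary* (finitely supported) permutations. For $n\ge2$ the group $H_n$ is finitely generated, and $H_2\cong\operatorname{FSym}(\mathbb Z)\rtimes\mathbb Z$.

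*Subgroup Membership* asks, given words $s_1,\dots,s_k,g$ in a fixed generating set, whether $g$ lies in the subgroup generated by the $s_i$. *Submonoid Membership* asks the same for the submonoid they generate. *Rational Subset Membership* asks whether $g$ is the value of a word accepted by a given finite automaton.

**Previous results.** The conjugacy problem is decidable in every $H_n$ [ABM]. For a finite group $E$, Rational Subset Membership is decidable in $E\wr\mathbb Z$ [LSZ], and Subgroup Membership is decidable in $E\wr\mathbb Z^r$ [D].

The best result on membership in Houghton groups is due to Bodart and Dong [BD]: Subgroup and Submonoid Membership are decidable in $H_2$. Their algorithm uses [LSZ] and comes with no complexity bound. They leave open both problems for $n\ge3$, and Rational Subset Membership for $n=2$.

**New results.** We settle these questions.

**Theorem A.** *For every fixed $n\ge2$, Subgroup Membership in $H_n$ is decidable in deterministic polynomial time. The subgroup is part of the input.*

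**Theorem B.** *Submonoid Membership in $H_2$ is NP-complete. Membership in any fixed finitely generated submonoid of $H_2$ is decidable in polynomial time.*

**Theorem C.**
1. *There is a finitely generated submonoid of $H_3$, and hence of every $H_n$ with $n\ge3$, in which membership is undecidable.*
2. *There are finitely generated subgroups $K_0,K_1,K_2\le H_2$ such that membership in the rational subset $K_0K_1K_2$ is undecidable.*

| | Subgroup | Submonoid | Rational subset |
|---|---|---|---|
| $H_2$, previously | decidable | decidable | open |
| $H_2$, here | **in P** | **NP-complete** | **undecidable** |
| $H_n$ ($n\ge3$), previously | open | open | open |
| $H_n$ ($n\ge3$), here | **in P** | **undecidable** | **undecidable** |

Since $E\wr\mathbb Z$ embeds in $H_2$ for finite $E$, Theorem A also gives a polynomial-time algorithm for Subgroup Membership in these wreath products.

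**Methods and credit.** Section 3 studies groups of finitary permutations normalised by a shift. The separation of finite from infinite orbits follows [BD]. Proposition 3.2 is a variant of [BD, Proposition 3.3], which rests on P. M. Neumann's structure theory [N]. We give a direct proof, using a dynamical definition of blocks that can be computed in polynomial time.

Section 4 reduces Subgroup Membership in $H_n$ to the case of a single shift. Its main step is a polynomial bound on the length of a chain of subgroups.

Section 6 encodes equations over $\operatorname{FSym}(\mathbb Z)$ as membership in a product of three conjugate subgroups. Reductions between submonoids and products or rational subsets appear in work of Bodart [B2] and Shafrir [Sh].

## 2. Conventions and tools

Permutations act on the left, $[a,b]=aba^{-1}b^{-1}$, and $G'$ is the derived subgroup of $G$.

The *depth* of $(i,z)\in X_n$ is $z$. For $g\in H_n$, let $\|g\|$ be the least $b\ge0$ such that $g^{\pm1}(i,z)=(i,z\pm t_i(g))$ for all $i$ and all $z\ge b$. Then $|t_i(g)|\le\|g\|$ and $\|gg'\|\le\|g\|+\|g'\|$. We store $g$ as the vector $t(g)$ together with its values at depths below $\|g\|$. This table can be computed from a word in polynomial time.

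We use the following published results.

**(T1)** For a subgroup of $\operatorname{Sym}(m)$ given by generators, one can in polynomial time test membership, compute the order, compute pointwise stabilisers and the derived subgroup, and reduce to $O(m^2)$ generators [FHL, Se].

**(T2)** Integer linear systems can be solved, and Smith normal forms computed, in polynomial time [KB].

**(T3)** If all orbits of a permutation group are infinite and $Y$ is a finite set of points, then $gY\cap Y=\emptyset$ for some $g$ in the group [N].

**(T4)** There is a finitely presented group $\Gamma$ for which it is undecidable whether a given word has nontrivial image in some finite quotient. This is due to Slobodskoi [Sl]; see [BW, Theorem 2.1].

A chain of subgroups of a finite group $E$ has at most $\log_2|E|$ proper inclusions. We use this repeatedly.

For $E\le\operatorname{Sym}(m)$ we can compute $E/E'$ and the quotient map in polynomial time, as follows. Adjoining suitable powers of the generators to $E'$ gives a series whose steps have prime index at most $m$. Membership tests along this series give normal forms and a presentation. By (T2) we can then write $E/E'$ as a product of cyclic groups of prime power order. Each of these orders is at most $m$, since it divides the length of a cycle of some element of $E$. Thus $E/E'$ is again a permutation group of polynomial degree.

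## 3. Groups normalised by a shift

In this section $\Omega=F\sqcup(\{1,\dots,d\}\times\mathbb Z)$ with $F$ finite. The permutation $\rho$ preserves $F$, and $\rho(i,z)=(i,z+1)$. The sets $\{i\}\times\mathbb Z$ are called *tracks*, and $h(i,z)=z$ is the *height*.

A permutation has *width* at most $w$ if it is supported on $F\cup\{x:|h(x)|\le w\}$. Let $A$ be a finite set of permutations that preserve $F$ and have width at most $w$, where $w\ge1$. Put
$$N=\langle A\rangle_\rho:=\langle\rho^za\rho^{-z}:a\in A,\ z\in\mathbb Z\rangle .$$
We call the elements $\rho^za^{\pm1}\rho^{-z}$ *moves*. Heights within the support of a move differ by at most $2w$.

### 3.1. Orbits and blocks

Write $\Omega=F\sqcup U\sqcup V$, where $V$ is the union of the infinite $N$-orbits. Since $\rho$ permutes the $N$-orbits, $U$ and $V$ are unions of tracks.

**Lemma 3.1.** *An $N$-orbit in $U$ meets each track at most once. If $x\in V$, then a product of at most $2d$ moves takes $x$ to $\rho^\ell x$, for some $1\le\ell\le2dw$. In particular there are at most $2d^2w$ infinite orbits.*

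*Proof.* An orbit containing $y$ and $\rho^\ell y$ is $\rho^\ell$-invariant. This gives the first claim.

For $x\in V$, breadth-first search along moves gives a tree on $d+1$ points that contains $x$. Two of these points are $y$ and $\rho^\ell y$, with $1\le\ell\le2dw$. Follow the tree from $x$ to $\rho^\ell y$, and then follow the $\rho^\ell$-translate of the path from $y$ to $x$. Consequently the track of $x$ meets at most $\ell$ orbits. ∎

Thus $U$, $V$ and the orbits in $U$ can be computed in polynomial time. Put $c=(4d+2)w$. Concatenating translates of the path in Lemma 3.1, or of its reverse, gives the following.

> **(E)** A point $x\in V$ can be sent arbitrarily high by elements of $N$ that fix all points of height less than $h(x)-c$. It can be sent arbitrarily low by elements of $N$ that fix all points of height greater than $h(x)+c$.

For $x,y\in V$, write $x\sim y$ if the set $\{h(gx)-h(gy):g\in N\}$ is bounded. This is an equivalence relation, invariant under $N$ and $\rho$. Its classes are called *blocks*. By (E),
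$$x\sim y\iff |h(gx)-h(gy)|\le c\ \text{ for all }g\in N .$$
So blocks are finite. Since $\rho$ permutes them, each block meets each track at most once.

Modulo $\rho$, there are at most $d^2(2c+1)$ pairs of points with height difference at most $c$. Only polynomially many moves affect a given pair. A graph search therefore decides $\sim$ in polynomial time.

An *arrow* is a bijection $g|_\beta:\beta\to g\beta$, where $\beta$ is a block and $g\in N$. The arrows form a groupoid. Let $W$ be the group of finitary permutations of $\Omega$ that

- fix $U$ pointwise,
- agree on $F$ with an element of $N$, and
- restrict to an arrow on every block.

For an $N$-orbit $\Delta$ of blocks, let $W_\Delta$ be the subgroup of $W$ supported on the blocks of $\Delta$. Choose a base block in $\Delta$, and an arrow from it to each block of $\Delta$. Let $K_\Delta$ be the group of arrows from the base block to itself, so that $|K_\Delta|\le d!$. Let $N^F$ be the group induced by $N$ on $F$. Then
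$$W=N^F\times\prod_\Delta W_\Delta,\qquad W_\Delta\cong K_\Delta\wr_\Delta\operatorname{FSym}(\Delta).$$

Whenever $|\Sigma|\ge2$, the abelianisation of $K\wr_\Sigma\operatorname{FSym}(\Sigma)$ is $K^{\rm ab}\times C_2$. The quotient map is given by the product of the coordinates and the sign. Each $\Delta$ is infinite, so
$$W/W'\cong (N^F)^{\rm ab}\times\prod_\Delta\bigl(K_\Delta^{\rm ab}\times C_2\bigr).\tag{1}$$

### 3.2. The structure of $N$

**Proposition 3.2.** $W'\le N$.

*Proof.* Let $a,b\in N$, and let $z$ be a large multiple of the order of $\rho|_F$. Then $[a,\rho^zb\rho^{-z}]$ agrees with $[a,b]$ on $F$ and is trivial elsewhere. Hence $(N^F)'\le N$. It remains to prove $W_\Delta'\le N$ for each $\Delta$. Fix $\beta\in\Delta$ and $x\in\beta$.

*Step 1: orbits of the stabiliser of $\beta$.* Let $y\in V\setminus\beta$. Choose $g\in N$ with $|h(gy)-h(gx)|>2c$. By (E), the point $gy$ has an infinite orbit under the pointwise stabiliser of $g\beta$ in $N$. Hence $y$ has an infinite orbit under the stabiliser of $\beta$ in $N$.

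Now let $y\in U$. Choose $u\in N$ and $\ell\ge1$ with $ux=\rho^\ell x$. Then $\rho^{-\ell}u$ stabilises $\beta$, and its $j$-th power maps the finite set $Ny$ to $\rho^{-j\ell}Ny$.

Thus all orbits on $(U\cup V)\setminus\beta$ of the setwise stabiliser of $\beta$ in $\langle N,\rho\rangle$ are infinite.

*Step 2: a block 3-cycle.* A *block 3-cycle* is an element of $N$ that permutes three blocks of $\Delta$ cyclically and fixes all other points of $\Omega$. We construct one by Bochert's classical commutator argument.

The pointwise stabiliser of $F$ has finite index in $N$, so it contains an element $s$ with $s\beta\ne\beta$. Let $Y=\operatorname{supp}(s)\setminus\beta$. By Step 1 and (T3), some $g\in\langle N,\rho\rangle$ satisfies $g\beta=\beta$ and $gY\cap Y=\emptyset$. The supports of $s$ and $s'=gsg^{-1}\in N$ then meet exactly in $\beta$.

Let $\tau$ be the involution that exchanges $y$ and $sy$ for each $y\in\beta$. It agrees with $s$ on $\operatorname{supp}(s')$, so
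$$[s,s']=\tau\cdot s'\tau s'^{-1}.$$
The first factor exchanges $\beta$ and $s\beta$, and the second exchanges $s'\beta$ and $s\beta$. So $[s,s']$ is a block 3-cycle.

*Step 3: all even permutations of $\Delta$.* Let $M$ be generated by all block 3-cycles. Then $M\le W_\Delta$ and $M\trianglelefteq N$.

The $M$-orbit of $\beta$ in $\Delta$ contains $s\beta$ and is invariant under the stabiliser of $\beta$ in $N$. By Step 1 it is infinite. The group $N$ permutes the $M$-orbits, and a finitary permutation cannot move an infinite set off itself. So this orbit is $N$-invariant and equals $\Delta$.

A transitive group generated by 3-cycles is the finitary alternating group. Hence $M$ induces $\operatorname{FAlt}(\Delta)$. By conjugation, any three blocks of $\Delta$ carry a block 3-cycle.

*Step 4: $M$ is normal in $W_\Delta$.* Since $M\trianglelefteq N$, it suffices to show that each $v\in W_\Delta$ agrees with an element of $N$ on any given finite set $\Sigma\subset\Delta$ of blocks.

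After multiplying $v$ by an element of $M$, we may assume that $v\gamma=\gamma$ for all $\gamma\in\Sigma$. For each $\gamma\in\Sigma$, choose $g_\gamma\in N$ that agrees with $v$ on $\gamma$. Choose also a product $m_\gamma$ of block 3-cycles that fixes $\gamma$ pointwise and moves the other blocks of $\Sigma$ off $\operatorname{supp}(g_\gamma)$. Then $\prod_\gamma m_\gamma^{-1}g_\gamma m_\gamma$ agrees with $v$ on every block of $\Sigma$.

*Step 5.* We finish with an argument of Higman [H]. Given $a,b\in W_\Delta$, choose $m\in M$ so that $mam^{-1}$ and $b$ have disjoint supports. Then $a$ and $b$ commute modulo $M$. Hence $W_\Delta'\le M\le N$. ∎

### 3.3. The algorithm

**Proposition 3.3.** *Given $\rho$, $A$ and a permutation $f$ of width at most $w$, one can decide whether $f\in\langle A\rangle_\rho$ in time polynomial in $|F|+d+w+|A|$.*

*Proof.* *Normalisation.* By Lemma 3.1, we can move the origins of the tracks in $U$, each by at most $2dw$, so that every orbit in $U$ has constant height. Increase $w$ accordingly, and put $b=2w+1$. Now replace

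- $A$ by $\{\rho^za\rho^{-z}:a\in A,\ w\le z<w+b\}$,
- $f$ by $\rho^wf\rho^{-w}$,
- and then $\rho$ by $\rho^b$ and $h$ by $\lfloor h/b\rfloor$.

The group $N$ and the answer are unchanged, and the size of the input grows polynomially. We keep the letter $d$ for the new number of tracks. Now $A$ and $f$ are supported on $F$ and the heights $0,1$. Moreover $N$ preserves each set $U_z=\{x\in U:h(x)=z\}$.

*Computing the arrows.* Define the height of a block as the least height of its points. Call an arrow *short* if the heights of its source and target differ by at most $1$. Restrictions of moves are short.

There are at most $2d$ blocks of height $0$ or $1$. Start with the groupoid on these blocks generated by the restrictions of moves that go between them. Repeatedly adjoin the $\rho$-translates of its arrows between blocks of height $0$, and the $\rho^{-1}$-translates of its arrows between blocks of height $1$.

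We store the groupoid as a spanning forest together with one vertex group for each component. Every proper enlargement merges two components or enlarges a vertex group. By (T1), the process stops in polynomial time.

Let $\mathcal K$ be the set of all translates of the arrows obtained. It contains all restrictions of moves. If the composite of two members of $\mathcal K$ is short, then the three blocks involved lie in two consecutive heights, so the composite is in $\mathcal K$.

Now write an arbitrary arrow as a shortest composite of members of $\mathcal K$. If there are at least two factors, then no two consecutive factors have a short composite. So all factors raise the height, or all lower it. It follows that the arrows between the blocks in any interval of heights are generated by the members of $\mathcal K$ within that interval.

*Computing $Q=W/W'$.* For an interval $I$, let $W_I$ be the subgroup of $W$ supported on $F$ and on the blocks with height in $I$. If $I$ has polynomial length, we can now compute generators of $W_I$.

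By Lemma 3.1, some interval $I_0$ of polynomial length contains at least two blocks of every $\Delta$. By the description of abelianisations before (1), the map $W_I/W_I'\to Q$ is an isomorphism for every interval $I\supseteq I_0$.

Take $I$ large enough to contain $I_0$, its two neighbouring translates, and the heights of all blocks moved by $A$ or $f$. By Section 2 we obtain $Q$ as a permutation group of polynomial degree, together with the map $W_I\to Q$. Conjugating the generators of $W_{I_0}$ gives the automorphisms of $Q$ induced by $\rho^{\pm1}$.

*Deciding membership.* Put $L=\bigoplus_z\operatorname{Sym}(U_z)$. Then $N\le L\times W$. If $f\notin L\times W$, reject. Otherwise, write tildes for images in $L\times Q$. By Proposition 3.2, $f\in N$ if and only if $\tilde f\in\tilde N$.

For $J\subset\mathbb Z$ finite, put $L_J=\bigl(\prod_{z\in J}\operatorname{Sym}(U_z)\bigr)\times Q$. Start with $B=\langle\tilde A\rangle\le L_{[0,2]}$. Repeatedly adjoin
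$$\rho\,(B\cap L_{[0,1]})\,\rho^{-1}\quad\text{and}\quad\rho^{-1}(B\cap L_{[1,2]})\,\rho$$
until $B$ stops growing. The two intersections are pointwise stabilisers, so this takes polynomial time by (T1). We claim that
$$B=\tilde N\cap L_{[0,2]}.\tag{2}$$
Since $\tilde f\in L_{[0,2]}$, one more membership test then finishes the algorithm.

Clearly $B\le\tilde N$. For the converse, let $E_z=\rho^z(B\cap L_{[0,1]})\rho^{-z}\le L_{[z,z+1]}$. These groups generate $\tilde N$, and $E_1=B\cap L_{[1,2]}$. Hence
$$[E_0,E_1]\le B\cap L_{\{1\}}=E_0\cap L_{\{1\}}=E_1\cap L_{\{1\}}.\tag{3}$$
Since $Q$ is abelian, $E_y$ and $E_z$ commute when $|y-z|\ge2$. Together with the translates of (3), this shows that every $E_z$ is normal in $\tilde N$. So every element of $\tilde N$ has the form $e_pe_{p+1}\cdots e_q$, with $e_z\in E_z$, $p\le0$ and $q\ge1$.

Suppose this element lies in $L_{[0,2]}$. If $p<0$, then $e_p$ is trivial on $U_p$, because no other factor acts there. By (3), $e_p\in E_{p+1}$, and we absorb it into the next factor. Similarly, if $q>1$ we absorb $e_q$ into $e_{q-1}$. So the element lies in $E_0E_1\le B$. This proves (2). ∎

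## 4. Proof of Theorem A

Let $S=\{s_1,\dots,s_k\}\subset H_n$ and $g\in H_n$ be the input. Put $G=\langle S\rangle$ and $N=G\cap\operatorname{FSym}(X_n)$. Then $G/N\cong t(G)$ is abelian. In this section "polynomial" means bounded by a polynomial in the input length, with $n$ fixed.

### 4.1. Reduction to a finitary target

**Lemma 4.1.** *In polynomial time we can compute a finite set $R$ whose normal closure in $G$ is $N$. We can also either find that $t(g)\notin t(G)$, or compute a finitary element $f\in Gg$.*

*Proof.* Let $T$ be the matrix with columns $t(s_j)$. By (T2), compute generators of $\ker T\le\mathbb Z^k$, and a solution of $Tx=t(g)$ if there is one. We need these vectors to have polynomial entries.

Let $r\le n$ be the rank of $T$. We may assume that the first $r$ columns contain a nonzero $r\times r$ minor $\delta$. For each $j>r$, Cramer's rule gives a vector $b_j\in\ker T$ with polynomial entries, whose $j$-th entry is $\delta$ and whose other entries beyond position $r$ vanish. Reduce our vectors modulo the $b_j$, so that their entries beyond position $r$ lie in $[0,|\delta|)$. By Cramer's rule again, their first $r$ entries are then polynomial too. Add the $b_j$ to the generators of $\ker T$.

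Write $s^x=s_1^{x_1}\cdots s_k^{x_k}$. Let $R$ consist of the commutators $[s_i,s_j]$ and the elements $s^x$, where $x$ runs over the generators of $\ker T$. For the solution $x$ of $Tx=t(g)$, put $f=(s^x)^{-1}g$. ∎

It remains to decide whether $f\in N$. If $t(G)=0$, then (T1) applies, so assume $t(G)\ne0$.

Call ray $i$ *active* if $t_i(G)\ne0$. From each inactive ray delete the points of depth at least $\max(\|f\|,\|s_1\|,\dots,\|s_k\|)$. These points are fixed by $G$ and by $f$. Let $\Omega$ be the remaining set, and let $F$ be the union of the finite $G$-orbits in $\Omega$.

### 4.2. Choosing a shift

Suppose that $\theta\in G$ has polynomial norm and that $t_i(\theta)\ne0$ for every active ray $i$. Points of depth at least $\|\theta\|$ on active rays have infinite $\theta$-orbits. So the union of the finite $\theta$-orbits in $\Omega$ has polynomial size.

There are $\frac12\sum_i|t_i(\theta)|$ infinite $\theta$-orbits. Each comes in along a ray, passes through points of depth less than $\|\theta\|$, and leaves along a ray. Take one of those points as the origin of the orbit. This defines a height function on the infinite orbits with
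$$h(\theta x)=h(x)+1,\qquad |h(x)|\le\operatorname{depth}(x)+n\|\theta\|.\tag{4}$$

The next lemma is a polynomial version of [BD, Lemma 3.5].

**Lemma 4.2.** *In polynomial time we can compute $F$ and an element $\rho\in G$ such that the union of the finite $\rho$-orbits in $\Omega$ is $F$. The set $F$ has polynomial size.*

*Proof.* We first find $\theta$ as above. Start with $\theta=1$. While some active ray $i$ has $t_i(\theta)=0$, choose $s\in S$ with $t_i(s)\ne0$ and multiply $\theta$ by $s^j$. Here $1\le j\le n$ is chosen so that no nonzero coordinate of $t(\theta)$ becomes zero.

Let $E$ be the union of the finite $\theta$-orbits. Then $F$ is the largest $G$-invariant subset of $E$. Every point of $E\setminus F$ is taken out of $E$ by a word in $S^{\pm1}$ of length at most $|E|$. Graph search finds $F$ and these words.

Extend the height function of $\theta$ by $h=0$ on $E$. For $s\in S^{\pm1}$, the function $h(sx)-h(x)$ is constant along $\theta$-orbits beyond depth $\|s\|+\|\theta\|$, because $s$ and $\theta$ commute there. By (4), there is a polynomial bound $b\ge1$ with $|h(sx)-h(x)|\le b$ for all $s\in S^{\pm1}$ and all $x\in\Omega$.

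Next we construct $v\in G$ with $v(E\setminus F)\cap E=\emptyset$. Start with $v=1$. We maintain the property that each point of $v(E\setminus F)$ lies in $E$ or has height greater than $b|E|$. If one of these points lies in $E$, choose a word $u$ of length at most $|E|$ that takes it out of $E$, and replace $v$ by $\theta^{2b|E|+1}uv$.

Points of height greater than $b|E|$ have positive height after $u$, so they stay outside $E$. Points of $E$ have height at least $-b|E|$ after $u$. So the property is maintained, and fewer points lie in $E$. The process stops after at most $|E|$ rounds.

The word $v$ has polynomial length, so it changes heights by at most some polynomial $C$. Put $\rho=\theta^{2C+1}v$, and let $x\notin F$.

- If $vx\notin E$, then $h(\rho x)>h(x)+C$.
- If $vx\in E$, then $h(\rho x)\ge h(x)-C$. Also $\rho x\in E\setminus F$, so the first case applies to $\rho x$.

Hence $h(\rho^mx)\to\infty$, and the $\rho$-orbit of $x$ is infinite. ∎

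Since $F$ is finite, $t_i(\rho)\ne0$ for every active ray $i$. From now on we use the height function of $\rho$. It identifies $\Omega$ with $F\sqcup(\{1,\dots,d\}\times\mathbb Z)$ as in Section 3, where $2d=\sum_i|t_i(\rho)|$.

### 4.3. A chain of polynomial length

Add to $R$ the elements $[s,\rho]$ for $s\in S^{\pm1}$. Let $R_j$ be the set of conjugates of elements of $R$ by words of length at most $j$ in $S^{\pm1}$. Put
$$N_j=\langle R_j\rangle_\rho=\langle R_j,\rho\rangle\cap\operatorname{FSym}(\Omega).$$
Then $N_0\le N_1\le\cdots\le N$. By (4), the elements of $R_j$ have width at most $w_j=(j+1)p$, for some polynomial quantity $p$.

Since $s\rho s^{-1}=[s,\rho]\rho\in\langle R,\rho\rangle$, we have
$$sN_js^{-1}\le N_{j+1}\qquad(s\in S^{\pm1}).\tag{5}$$
This has two consequences.

**(a)** If $N_j=N_{j+1}$, then $N_j$ is normal in $G$, so $N_j=N$.

**(b)** If $N_j$ and $N_{j+1}$ have the same orbits on $\Omega\setminus F$, then $G$ permutes these orbits. So every conjugate of an element of $R$ preserves each of them, and they are the orbits of $N$.

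That the chain stabilises can be deduced from the finite generation theorem of Cox, Kropholler and Martino [CKM]. We prove a polynomial bound directly.

**Proposition 4.3.** *$N_j=N$ for some polynomial $j$.*

*Proof.* **Stage 1: the orbits.** The element $\rho$ permutes the $N_j$-orbits in $\Omega\setminus F$, with at most $d$ cycles. For each track, let $\ell_j\ge0$ generate the group of integers $\ell$ such that $\rho^\ell x\in N_jx$ for $x$ on that track. By Lemma 3.1, $\ell_j\le2dw_j$.

If the orbits change from $j$ to $j+1$, then the number of cycles drops, or some $\ell_j$ changes from zero to nonzero, or some nonzero $\ell_j$ is replaced by a proper divisor. So among the first $J$ steps there are at most $2d+d\log_2(2dw_J)$ changes. This number is less than $J$ for some polynomial $J$.

By (b), there is a polynomial $j_1$ such that $N_j$ and $N$ have the same orbits on $\Omega\setminus F$ for all $j\ge j_1$. The number $\kappa$ of infinite $N$-orbits is at most $2d^2w_{j_1}$, so it is polynomial.

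**Stage 2: the action on the finite orbits.** Let $U$ be the union of the finite $N$-orbits outside $F$. It is $G$-invariant. Write bars for restriction to $U$. We show that $\bar N_j=\bar N$ for $j\ge2dk$.

For $a\in G$ and $x\in U$, the point $\rho^{-m}a\rho^mx$ is independent of $m$ for large $m$, because $a$ and $\rho$ commute at large depth. Call this point $a^+x$. The map $a\mapsto a^+$ is a homomorphism $G\to\operatorname{Sym}(U)$. It is trivial on $N$, and $\rho^+=\bar\rho$. Each $a^+$ preserves every $G$-orbit in $U$.

For $y\in\bar N$ put $\alpha_a(y)=a^+y(a^+)^{-1}$. As $y$ is finitary, this is the conjugate of $y$ by $\rho^{-m}a\rho^m$ for large $m$. So the $\alpha_a$ are commuting automorphisms of $\bar N$. By (5),
$$\alpha_a(\bar N_0)\le\bar N_j\quad\text{if $a$ is a word of length at most $j$ in $S^{\pm1}$}.\tag{6}$$

*Claim 1. The groups $\alpha_a(\bar N_0)$, for $a\in G$, generate $\bar N$.*

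Let $Z$ be the group they generate, and let $s\in S^{\pm1}$. The element $e_m=\rho^{-m}s\rho^ms^{-1}$ is finitary and lies in $\langle R,\rho\rangle$, so $e_m\in N_0$. For $y\in Z$ and large $m$,
$$\bar sy\bar s^{-1}=\bar e_m^{-1}\,\alpha_s(y)\,\bar e_m\in Z .$$
Thus $Z$ is normal in $\bar G$. It contains $\bar R$, so $Z=\bar N$.

*Claim 2. For each $G$-orbit $Y\subseteq U$ there is an active ray $i$ such that $a^+$ is trivial on $Y$ for all $a\in G$ with $t_i(a)=0$.*

The orbit $Y$ is infinite, so it meets some active ray $i$ in an infinite set. If $t_i(a)=0$, then $a$ fixes a point of $Y$. The abelian group $G/N$ permutes the $N$-orbits in $Y$ transitively, so $a$ preserves every one of them. Hence all $a$-orbits in $Y$ are finite. A point of depth at least $\|a\|$ is either fixed by $a$ or has an infinite $a$-orbit. So $a$ fixes all but finitely many points of $Y$, and $a^+$ is trivial on $Y$. This proves Claim 2.

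Now fix $s\in S$. For each active ray $i$ put $q_i=|t_i(\rho)|\ge1$, and choose $z_i\in\mathbb Z$ so that $a_i=s^{q_i}\rho^{z_i}$ has $t_i(a_i)=0$. Note that $\sum_iq_i=2d$. Define
$$\partial_i(y)=\alpha_{a_i}(y)\,y^{-1}.$$
Apply all the $\partial_i$ in succession to an element $y\in\bar N_0$. These operations act separately on each $G$-orbit in $U$. On each orbit, one of them produces the identity by Claim 2, and the later ones preserve it. So the result is $1$.

Expanded, the result is a product with exactly one factor $\alpha_{a_I}(y)^{\pm1}$ for each set $I$ of active rays, where $a_I=\prod_{i\in I}a_i$. Since $\bar N_0$ is invariant under $\alpha_\rho$, we have $\alpha_{a_I}(\bar N_0)=\alpha_s^{q_I}(\bar N_0)$ with $q_I=\sum_{i\in I}q_i$. Solving for the factor of the full set, and then for the factor of the empty set, gives
$$\alpha_s^{2d}(\bar N_0)\le\langle\alpha_s^r(\bar N_0):0\le r<2d\rangle,\qquad \bar N_0\le\langle\alpha_s^r(\bar N_0):0<r\le2d\rangle .$$
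So $\langle\alpha_s^r(\bar N_0):0\le r<2d\rangle$ is invariant under $\alpha_s^{\pm1}$.

This holds for every $s\in S$, and the $\alpha_s$ commute. Hence the group generated by all $\alpha_{s_1}^{r_1}\cdots\alpha_{s_k}^{r_k}(\bar N_0)$ with $0\le r_1,\dots,r_k<2d$ is invariant under every $\alpha_a$. By Claim 1 it equals $\bar N$. By (6), $\bar N_{2dk}=\bar N$.

**Stage 3: the kernel.** Let $j\ge j_2=\max(j_1,2dk)$. By Stage 1, the sets $U$ and $V$ of Section 3 are the same for all these $N_j$. Let $W_j$ be the group $W$ attached to $N_j$, and let $D_j$ be the kernel of the action of $N_j$ on $U$. By Proposition 3.2,
$$W_j'\le D_j\le W_j .$$
By Stage 2, $D_j=D_{j+1}$ implies $N_j=N_{j+1}$. Put $\lambda=\log_2\bigl(|F|!\,(2\cdot d!)^\kappa\bigr)$, which is polynomial. We count the possible changes.

- The blocks of $N_{j+1}$ refine those of $N_j$. A $\rho$-orbit of blocks fills a set of tracks, and each of its blocks has exactly one point on each of these tracks. So a proper refinement of the blocks properly refines a partition of at most $d$ tracks. The blocks therefore change at most $d$ times.
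- While the blocks are unchanged, so are their orbits $\Delta$. Indeed, two blocks lie in the same $\Delta$ exactly when they meet a common $N$-orbit. Then $W_j\le W_{j+1}$, with equality unless $N_j^F$ or some $K_\Delta$ grows. This happens at most $\lambda$ times.
- While $W_j$ is unchanged, $D_j$ grows at most $\log_2|W_j/W_j'|\le\lambda$ times, by (1).

Hence $D_j=D_{j+1}$ for some $j\le j_2+(d+1)(\lambda+1)^2$. By (a), $N_j=N$ for this $j$. ∎

**End of the proof of Theorem A.** The finite group $\langle R_{j+1}\rangle$ is generated by $\langle R_j\rangle$ and its conjugates by $S^{\pm1}$. Compute generators of these groups for $j=0,1,\dots$, reducing the generating set by (T1) at each step. Use Proposition 3.3 to find the first $j$ with $N_j=N_{j+1}$. Then $N_j=N$ by (a), and Proposition 3.3 decides whether $f\in N$. By Proposition 4.3, this $j$ is polynomial, and so is the total running time. ∎

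## 5. Proof of Theorem B

View $H_2$ as acting on $\mathbb Z$. Let $\sigma$ be the shift $x\mapsto x+1$, and let $\pi:H_2\to\mathbb Z$ be the eventual translation. Let $M$ be the submonoid generated by a finite set $S$.

If $\pi(S)$ contains both signs, then $M$ is a group, as observed in [B1]. Indeed, for each $s\in S$ some product of generators beginning with $s$ lies in $\ker\pi$. This product has finite order, so $s^{-1}\in M$. In this case Theorem A applies. For the upper bounds we may therefore assume, by symmetry, that $\pi\ge0$ on $S$.

*Membership in NP.* Let $E$ be the finite group generated by $S\cap\ker\pi$. Then $g\in M$ if and only if $g=e_0s_1e_1\cdots s_me_m$ for some $m\le\pi(g)$, $s_i\in S$ and $e_i\in E$. Guess the $s_i$ and the tables of the $e_i$, and verify them using (T1).

*NP-hardness.* We reduce from Exact Cover by 3-Sets [GJ]. Let $T_1,\dots,T_k$ be 3-element subsets of $T=\{1,\dots,3q\}$. For $Y\subseteq T$ put $\tau_Y=\prod_{i\in Y}(2i-1\ \ 2i)$. Let $\theta$ fix $1,\dots,6q$ and send every other integer to the next integer outside this interval. Then $\pi(\theta)=1$, and $\theta$ commutes with each $\tau_Y$.

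So $\tau_T\theta^q$ lies in the monoid generated by the elements $\tau_{T_i}\theta$ exactly when $T$ is the symmetric difference of $q$ of the sets $T_i$. By counting, this holds exactly when there is an exact cover. All these elements are products of polynomially many factors $\sigma$ and $\sigma^i(0\ 1)\sigma^{-i}$ with $i=O(q)$. So the reduction takes polynomial time.

*A fixed submonoid.* Choose $b\ge1$ such that every $s\in S$ satisfies
$$sx=x+\pi(s)\ \text{ for }x\ge b,\qquad s^{-1}x=x-\pi(s)\ \text{ for }x\le-b .$$
Since $\pi\ge0$ on $S$, every element of $M$ satisfies the same two conditions.

Suppose $g=qp$ with $p,q\in M$. Then $0\le\pi(p)\le\pi(g)$, and
$$p^{-1}x=x-\pi(p)\ \text{ for }x\le-b,\qquad p^{-1}x=g^{-1}\bigl(x+\pi(g)-\pi(p)\bigr)\ \text{ for }x\ge b .$$
This leaves at most $(\pi(g)+1)(2b)!$ candidates for $p$. For fixed $M$ they can be listed in polynomial time. Now $g\in M$ if and only if $g$ is reachable from $1$ in the graph on these candidates with edges $p\to sp$, for $s\in S$. ∎

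## 6. Proof of Theorem C

### 6.1. An undecidable system of equations

**Lemma 6.1.** *There are disjoint finite sets of variables $\mathcal V_0,\mathcal V_1,\mathcal V_2$ and symbols $y_{e,j}\in\mathcal V_j\cup\{1\}$, for $1\le e\le m$ and $j=0,1,2$, with $y_{m,0}=y_{m,1}=y_{m,2}=1$, for which the following problem is undecidable. Given $f\in\operatorname{FSym}(\mathbb Z)^m$ with $f_m=1$, decide whether the system*
$$y_{e,0}\,y_{e,1}\,y_{e,2}=f_e\qquad(1\le e\le m)\tag{7}$$
*has a solution in $\operatorname{FSym}(\mathbb Z)$.*

*Proof.* Take $\Gamma$ from (T4), with a finite presentation on generators $x_1,\dots,x_r$ that generate it as a monoid. Consider the system in the unknowns $x_i$ that consists of the relations of $\Gamma$ and the equations
$$x_iax_i^{-1}=a_i,\qquad x_ibx_i^{-1}=b_i\qquad(1\le i\le r).\tag{8}$$
Here $a,b,a_i,b_i\in\operatorname{FSym}(\mathbb Z)$ are parameters. We first show that solvability is undecidable as the parameters vary.

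Let $\omega$ be a positive word in the $x_i$ of length at most $k$, where $k\ge2$. Put $D=\{0,\dots,k\}$ and $D'=\{0,\dots,(r+1)(k+1)\}$. Let a tuple $(c_1,\dots,c_r)\in\operatorname{Sym}(D')^r$ interpret the letters $x_i$. Call it *admissible* if the trajectory of $0$ under the successive letters of $\omega$ stays in $D$ and does not end at $0$.

For an admissible tuple, choose the parameters
$$a=(0\ 1),\quad b=(0\ 1\ \cdots\ k),\quad a_i=c_iac_i^{-1},\quad b_i=c_ibc_i^{-1}.$$
Then (8) says that $c_i^{-1}x_i$ centralises $\langle a,b\rangle=\operatorname{Sym}(D)$. Since $|D|\ge3$, this means that $x_i$ and $c_i$ agree on $D$. A solution therefore defines a homomorphism $\Gamma\to\operatorname{FSym}(\mathbb Z)$ under which $\omega$ moves $0$. Its image is finitely generated and finitary, hence finite.

Conversely, suppose $\omega$ is nontrivial in a finite quotient of $\Gamma$. Let $\Gamma$ act on that quotient, and add countably many fixed points. Label the points by $\mathbb Z$ so that $\omega$ moves $0$, the trajectory of $0$ lies in $D$, and $x_iD\subseteq D'$ for all $i$. Extend each $x_i|_D$ to a permutation $c_i$ of $D'$. This tuple is admissible, and its system has a solution.

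For each $\omega$ we can list the finitely many admissible tuples. By (T4), solvability is undecidable.

It remains to bring the system into the form (7). Replace each parameter by a new variable, with an equation setting this variable equal to the parameter. Give every variable $y$, including those introduced next, a partner $y^*$ that stands for its inverse, with $y^{**}=y$. The remaining equations then have the form $y_1\cdots y_l=1$. While $l>3$, replace $y_1y_2$ by a new variable $y$ and add the equation $y_1y_2y^*=1$. Pad shorter equations with the symbol $1$.

Finally, take three copies $y^{(0)},y^{(1)},y^{(2)}$ of each variable, and use copy $j$ in position $j$. For every variable $y$, including the partners, add the equations
$$y^{(0)}\cdot y^{*(1)}\cdot1=1,\qquad y^{(0)}\cdot1\cdot y^{*(2)}=1,\qquad 1\cdot y^{(1)}\cdot y^{*(2)}=1 .$$
Together, these hold exactly when the three copies of each variable agree and $y^*=y^{-1}$. Append $1\cdot1\cdot1=1$ as the last equation. ∎

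For a set $Y$, let $P_j(Y)\le\operatorname{FSym}(Y)^m$ consist of the tuples $(y_{1,j},\dots,y_{m,j})$ obtained by assigning elements of $\operatorname{FSym}(Y)$ to the variables in $\mathcal V_j$. It is a homomorphic image of $\operatorname{FSym}(Y)^{\mathcal V_j}$. The system (7) is solvable exactly when $f\in P_0(\mathbb Z)P_1(\mathbb Z)P_2(\mathbb Z)$.

Suppose that $Y$ is infinite, that $f\in\operatorname{FSym}(Y)^m$, and that $Y_0,Y_1,Y_2\supseteq Y$. Then
$$f\in P_0(Y_0)P_1(Y_1)P_2(Y_2)\iff f\in P_0(Y)P_1(Y)P_2(Y).\tag{9}$$
For the forward implication, conjugate a solution by a permutation that fixes the supports of the $f_e$ pointwise and moves the supports of the solution into $Y$.

### 6.2. The construction

Identify $X_3$ with $\mathbb Z\sqcup\{r_0,r_1,\dots\}$, where the first two rays form $\mathbb Z$. Then $H_2$ is the pointwise stabiliser of the third ray. Let $\sigma\in H_2$ be the shift of $\mathbb Z$. Define $u\in H_3$ by
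$$uz=\begin{cases}z+1&z<0,\\ r_z&z=0,1,2,\\ z-2&z\ge3,\end{cases}\qquad\qquad ur_k=r_{k+3}.$$
Then $\mathbb Z\subsetneq u\mathbb Z\subsetneq u^2\mathbb Z$.

Colour the points by residues modulo $3$. The integer $z$ gets colour $z$, and $r_{3q+i}$ gets colour $q+i+1$, for $0\le i\le2$. Then $u$ adds $1$ to every colour. Let $Z_c$ be the set of integers of colour $c$.

We work in the group
$$\hat H=\{(g_1,\dots,g_m)\in H_3^m:t(g_1)=\dots=t(g_m)\},$$
and we identify $g\in H_3$ with $(g,\dots,g)$. Interleave $m$ copies of $X_3$ by the bijection $((i,z),e)\mapsto(i,mz+e-1)$. This embeds $\hat H$ in $H_3$, and it sends tuples of elements of $H_2$ into $H_2$. The embedding is computable on tables, and a table can be converted into a word by enumeration.

Put
$$B=P_0(Z_0)\times P_1(Z_{-1})\times P_2(Z_{-2}),\qquad K=B\rtimes\langle\sigma^3\rangle\le\hat H .$$
Each $\operatorname{FSym}(Z_c)$ is generated by the $\langle\sigma^3\rangle$-conjugates of one transposition. So $K$ is generated by $\sigma^3$ and one element for each variable.

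**Lemma 6.2.** *Let $f\in\operatorname{FSym}(Z_0)^m$ with $f_m=1$. Then*
$$f\in K\cdot uKu^{-1}\cdot u^2Ku^{-2}\iff f\in P_0(Z_0)P_1(Z_0)P_2(Z_0).$$

*Proof.* For $j=0,1,2$, the group $u^jBu^{-j}$ is a direct product of three factors, one on each colour. Its factor on colour $0$ is $P_j(Y_j)$, where $Y_j=u^jZ_{-j}$. The set $Y_j$ consists of the points of colour $0$ in $u^j\mathbb Z$, so $Y_j\supseteq Z_0$. This proves the implication from right to left.

Conversely, let $f=k_0k_1k_2$, where $k_j=u^jb_j\sigma^{3a_j}u^{-j}$ with $b_j\in B$ and $a_j\in\mathbb Z$. The last coordinate of this equation reads
$$\sigma^{3a_0}\cdot u\sigma^{3a_1}u^{-1}\cdot u^2\sigma^{3a_2}u^{-2}=1 .$$
If $a_j\ne0$, the corresponding factor has support exactly $u^j\mathbb Z$. These sets increase strictly. So $a_2=0$, then $a_1=0$, and then $a_0=0$.

Hence $k_j\in u^jBu^{-j}$. Restricting to the points of colour $0$ gives $f\in P_0(Y_0)P_1(Y_1)P_2(Y_2)$. Now apply (9). ∎

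Identify $\mathbb Z$ with $Z_0$ by $z\mapsto3z$. By Lemmas 6.1 and 6.2, it is undecidable whether a given $f$ of this form lies in $K\cdot uKu^{-1}\cdot u^2Ku^{-2}$.

**Proof of Theorem C(1).** Let $M$ be the monoid generated by $u$ and a finite symmetric generating set of $K$. The translation on the third ray is zero for elements of $K$ and positive for $u$. So any product of these generators that equals $fu^2$ uses $u$ exactly twice. Hence
$$fu^2\in M\iff fu^2\in KuKuK\iff f\in K\cdot uKu^{-1}\cdot u^2Ku^{-2}.$$
The image of $M$ in $H_3$ therefore has undecidable membership. Finally, $H_3$ embeds in $H_n$ for every $n\ge3$. ∎

**Proof of Theorem C(2).** Put $K_j=u^{j-2}Ku^{2-j}$ for $j=0,1,2$. In every coordinate, these groups and the element $u^{-2}fu^2$ are supported on $\mathbb Z$, because $u^{-1}\mathbb Z\subseteq\mathbb Z$. So the interleaving embedding takes them into $H_2$. Moreover
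$$u^{-2}fu^2\in K_0K_1K_2\iff f\in K\cdot uKu^{-1}\cdot u^2Ku^{-2},$$
and the right-hand side is undecidable. ∎
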